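\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Adapted complex structures and the exponential map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B.~Hall and W.~Kirwin that, over a compact real-analytic Riemannian manifold, the ``time-$i$ geodesic flow'' turns the vertical polarization into a K\"ahler polarization near the zero section. The transported polarization is the graph of a single matrix, formed from the first derivatives of the exponential map, and its analytic continuation is a substitution in a power series. The same formula gives the K\"ahler property and holomorphic coordinates. The proof uses no complexification of the manifold, no computation of Lie brackets, and no form of the Newlander--Nirenberg theorem.
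\end{abstract}

\section{Introduction}

Throughout, $M$ is a compact, connected, real-analytic manifold of dimension $n$ with a real-analytic Riemannian metric $g$, which we use to identify $TM$ with $T^*M$. We write $\pi:TM\to M$ for the projection, $\Phi_\sigma$ for the geodesic flow, and $T^RM$ for the tube of points $z=(x,v)$ with $|v|<R$.

A sufficiently thin tube carries the \textit{adapted complex structure} of L.~Lempert and R.~Sz\H{o}ke \cite{LS91,Sz91} and of V.~Guillemin and M.~Stenzel \cite{GS91,GS92}. Guided by T.~Thiemann's complexifier method \cite{Th96}, Hall and Kirwin \cite{HK11} showed that this structure can be built from the flow. One transports the vertical distribution by $\Phi_\sigma$, continues the resulting family $P(\sigma)$ analytically in $\sigma$, and finds at $\sigma=i$ the $(1,0)$-distribution of a K\"ahler structure.

There are two established approaches. The first, that of \cite{HK11}, works with the subspaces themselves. It continues $P(\sigma)$ to small complex times as a map into a Grassmannian, reaches time $i$ by a scaling theorem, and propagates involutivity along the imaginary axis using local frames. Holomorphic coordinates then come from the integrability theorem for almost complex structures. The sequel \cite{HK15}, which allows a magnetic field, replaces the scaling by a long-time existence argument for the complexified flow.

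The second approach embeds $M$ in a Bruhat--Whitney complexification, continues the geodesics into it, and pulls back the complex structure by $(x,v)\mapsto\exp_x(iv)$. This map goes back to \cite{Sz91,GS92}, and it was made the basis of the construction by R.~Bielawski \cite{Bi03} and Sz\H{o}ke \cite{Sz04}. Integrability is then automatic, while the relation to $P(\sigma)$ and the K\"ahler property are further steps. Lempert \cite{Le19} extended this approach to more general flows, and showed that the symplectic form has type $(1,1)$ if it vanishes on the fibers.

In this paper, we obtain the whole theorem from one local formula. Let $F(q,p)$ be the exponential map written in canonical coordinates, and let $B=F_q^{-1}F_p$. Since $P(\sigma)$ is the kernel of the differential of $(x,v)\mapsto\exp_x(-\sigma v)$, it is given by the equations
\begin{equation}\label{intro.eq}
dq=\sigma B(q,-\sigma p)\,dp.
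\end{equation}
For small $p$, these equations make sense as they stand when $\sigma=i$. Positivity holds because $B$ is close to $g^{-1}$, and it forces $F(q,ip)$ to be a system of holomorphic coordinates. Thus we need neither the scaling, long-time existence, and involutivity arguments of the first approach, nor the auxiliary complex manifold of the second. Apart from the basic properties of the geodesic flow, we use only the analyticity of solutions of analytic differential equations, the identity theorem in one variable, and the inverse function theorem.

What we offer is a shorter argument, and its ingredients have antecedents. The map $\exp_x(iv)$ comes from the works just cited, of which \cite{Bi03,Sz04,Le19} are closest to ours. That functions of $\pi\circ\Phi_{-\sigma}$ are constant along $P(\sigma)$ is observed in \cite[Sec.~4]{HK11}, after the complex structure has been constructed. The Lagrangian property and positivity are obtained in that paper, as here, by analyticity and by continuity, respectively. Our matrix is a coordinate counterpart of the Jacobi field matrix of \cite{LS91} and \cite[Sec.~3.3]{HK11}. Finally, J.~Mour\~ao and J.~Nunes \cite{MN15} deform a given K\"ahler structure by applying a complex-time flow directly to local coordinates, as we do here starting from a real polarization.

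\section{Main results}

Analytic coordinates $q$ on $M$ give canonical coordinates $(q,p)$ on $TM\cong T^*M$, with $p_j=g_{jk}v^k$. The canonical forms are $\Theta=p_j\,dq^j$ and $\omega=-d\Theta=dq^j\wedge dp_j$. The geodesic flow preserves $\omega$, and its generator $X_E$ satisfies $\omega(X_E,\cdot)=dE$, where $E(x,v)=\frac12g(v,v)$. Forms and differentials are always extended complex-linearly to $T^{\mathbb C}TM$.

Let $V_z=\ker d\pi_z\subset T_z^{\mathbb C}TM$, and for real $\sigma$ put
\[
P_z(\sigma)=(\Phi_\sigma)_*\bigl(V_{\Phi_{-\sigma}(z)}\bigr).
\]
By a \textit{continuation} of $P_z$ to the disk $D_\rho=\{\sigma\in\mathbb C:|\sigma|<\rho\}$, we mean a holomorphic map from $D_\rho$ to the Grassmannian of complex $n$-planes in $T_z^{\mathbb C}TM$ that agrees with $P_z$ on $(-\rho,\rho)$. By the identity theorem there is at most one, and we denote it again by $P_z$.

The main theorem is the following \cite[Thm.~2.1]{HK11}. (It is stated there for some $\epsilon$; that $\epsilon$ may be arbitrary is noted in \cite{HK15}.) Its proof is contained entirely in Section~\ref{basic.sec}.

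\begin{theorem}[Hall--Kirwin]\label{main.thm}
For every $\epsilon>0$ there is an $R>0$ with the following properties.
\begin{enumerate}
\item Each $P_z$ with $z\in T^RM$ has a continuation to $D_{1+\epsilon}$. The subspaces $P_z(\sigma)$ are Lagrangian and depend real-analytically on $(z,\sigma)\in T^RM\times D_{1+\epsilon}$.
\item We have $P_z(i)\cap\overline{P_z(i)}=\{0\}$ for all $z\in T^RM$.
\item The almost complex structure $J$ on $T^RM$ whose $i$-eigenspace at $z$ is $P_z(i)$ is integrable, and $(T^RM,J,\omega)$ is a K\"ahler manifold.
\end{enumerate}
\end{theorem}

The coordinates produced in the proof also identify $J$ with the structures of Lempert--Sz\H{o}ke and Guillemin--Stenzel. For $z=(x,v)$, let $\gamma_z$ be the geodesic with initial data $z$, and define $\Psi_z:\mathbb C\to TM$ by
\[
\Psi_z(s+it)=(\gamma_z(s),t\dot\gamma_z(s)).
\]
The next result, proved in Section~\ref{adapted.sec}, comprises Theorems 2.3 and 2.4 of \cite{HK11}.

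\begin{theorem}\label{adapted.thm}
The complex structure constructed in the proof of Theorem~\ref{main.thm} has the following properties.
\begin{enumerate}
\item It is adapted: each $\Psi_z$ is holomorphic on the strip $|t|\,|v|<R$.
\item The involution $(x,v)\mapsto(x,-v)$ is antiholomorphic.
\item The function $\kappa=2E$ satisfies $\operatorname{Im}\bar\partial\kappa=\Theta$, and hence $\omega=i\partial\bar\partial\kappa$.
\end{enumerate}
\end{theorem}

The corresponding description of holomorphic functions is recalled in Section~\ref{functions.sec}.

\section{Time-$i$ exponential map}

We use the standard fact that the flow of a real-analytic vector field is real analytic jointly in the time and the initial point (see, for example, \cite[Thm.~1.1]{IY08}). In particular, the map $(x,v)\mapsto\exp_x(v)=\pi(\Phi_1(x,v))$ is real analytic. The reader may wish to keep in mind the flat case, in which the objects below are $F=q+p$, $B=I$, and $w=q+ip$.

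\subsection{Basic construction}\label{basic.sec}

Put $\rho=1+\epsilon$, fix $x_0\in M$, and take analytic coordinates $q$ centered at $x_0$. In these coordinates the exponential map is a convergent power series with real coefficients,
\[
F(q,p)=q+g^{-1}(q)\,p+O(|p|^2),
\]
in which we may give $q$ and $p$ small complex values. At the origin, the Jacobian matrix $F_q$ is the identity and $B:=F_q^{-1}F_p$ is the positive definite matrix $g^{-1}(0)$. We can therefore choose a polydisk $\Delta=\{|q^j|<\delta,\ |p_j|<\delta\}\subset\mathbb C^{2n}$ on which the series converges and represents the exponential map at real points, $F_q$ is invertible, and
\begin{equation}\label{pos.eq}
\operatorname{Re}(\bar\eta\cdot B\eta)>0\qquad\text{for all nonzero }\eta\in\mathbb C^n.
\end{equation}
Here the dot denotes the bilinear product on $\mathbb C^n$.

Let $U\subset TM$ be the neighborhood of $(x_0,0)$ consisting of the real points with $|q^j|<\delta$ and $|p_j|<\delta/\rho$. For $\sigma\in D_\rho$, define $w_\sigma:U\to\mathbb C^n$ by
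\[
w_\sigma(q,p)=F(q,\sigma p).
\]
Then $dw_{-\sigma}=F_q\,(dq-\sigma B\,dp)$, with the matrices evaluated at $(q,-\sigma p)$. Hence, at $z=(q,p)$,
\begin{equation}\label{graph.eq}
\ker(dw_{-\sigma})_z=\bigl\{(\sigma B(q,-\sigma p)\eta,\ \eta):\eta\in\mathbb C^n\bigr\}.
\end{equation}

\begin{lemma}[Existence]\label{exist.lem}
For $z\in U$, the subspaces \eqref{graph.eq} give a continuation of $P_z$ to $D_\rho$. They are Lagrangian and real analytic in $(z,\sigma)$.
\end{lemma}

\begin{proof}
For real $\sigma$, a vector lies in $P_z(\sigma)$ exactly when $(\Phi_{-\sigma})_*$ makes it vertical, so $P_z(\sigma)=\ker d(\pi\circ\Phi_{-\sigma})_z$. Since $\pi(\Phi_{-\sigma}(x,v))=\exp_x(-\sigma v)$ has coordinates $w_{-\sigma}$, this is the subspace \eqref{graph.eq}. For complex $\sigma$, \eqref{graph.eq} is the graph of a matrix that is holomorphic in $(q,p,\sigma)$, so it is the required continuation.

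For fixed $\eta$ and $\eta'$, the value of $\omega$ on the corresponding two vectors in \eqref{graph.eq} is holomorphic in $\sigma$. It vanishes for real $\sigma$, because $V$ is Lagrangian and $\Phi_\sigma$ preserves $\omega$. It therefore vanishes on $D_\rho$.
\end{proof}

\begin{lemma}[Positivity]\label{pos.lem}
For $z\in U$ and nonzero $Z\in P_z(i)$, we have $-i\omega(Z,\bar Z)>0$. Consequently $P_z(i)\cap\overline{P_z(i)}=\{0\}$.
\end{lemma}

\begin{proof}
Write $Z=(iB\eta,\eta)$, with $B=B(q,-ip)$ and $\eta\ne0$. By \eqref{pos.eq},
\[
-i\omega(Z,\bar Z)=-i\bigl(iB\eta\cdot\bar\eta-\eta\cdot\overline{iB\eta}\,\bigr)=2\operatorname{Re}(\bar\eta\cdot B\eta)>0.
\]
Since $P_z(i)$ is Lagrangian, it cannot also contain $\bar Z$.
\end{proof}

Thus there is a unique almost complex structure $J$ on $U$ that equals $i$ on $P(i)$ and $-i$ on $\overline{P(i)}$.

\begin{lemma}[Integrability]\label{chart.lem}
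The map $w:=w_i$ is a local diffeomorphism of $U$ into $\mathbb C^n$, and $dw\circ J=i\,dw$.
\end{lemma}

\begin{proof}
As $F$ has real coefficients, $\bar w=w_{-i}$. Hence $P(i)=\ker d\bar w$ and $\overline{P(i)}=\ker dw$. A real vector annihilated by $dw$ lies in both kernels, and so is zero by Lemma~\ref{pos.lem}. The inverse function theorem gives the first claim. The identity $dw\circ J=i\,dw$ holds on $P(i)$, where $J=i$, and on $\overline{P(i)}$, where both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
As $x_0$ varies, the open sets $U$ cover the zero section. Since $M$ is compact, their union contains a tube $T^RM$. By uniqueness of the continuation, $P_z(\sigma)$ and $J$ do not depend on the choice of $U$. Points 1 and 2 now follow from Lemmas~\ref{exist.lem} and~\ref{pos.lem}.

By Lemma~\ref{chart.lem}, the maps $w$ restrict to charts whose transition maps have complex-linear differentials. They form a holomorphic atlas inducing $J$. The closed real form $\omega$ vanishes on $P(i)$ and hence on $\overline{P(i)}$, so it is $J$-invariant. Finally, if $Y\ne0$ is a real vector and $Z=Y-iJY$, then $2\omega(Y,JY)=-i\omega(Z,\bar Z)>0$. This proves Point 3.
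\end{proof}

\subsection{Adaptedness, involution, and K\"ahler potential}\label{adapted.sec}

Let $L=p_j\,\partial/\partial p_j$ be the generator of dilations of the fibers. Both adaptedness and the formula for the potential come from the following identity. It is the infinitesimal form of the Lempert--Sz\H{o}ke condition; compare \cite[Sec.~5]{LS91}.

\begin{lemma}\label{euler.lem}
On $T^RM$ we have $JX_E=L$.
\end{lemma}

\begin{proof}
We work in one of the sets $U$. From $w_\sigma=F(q,\sigma p)$ we get $Lw_\sigma=\sigma\,\partial_\sigma w_\sigma$. For real $\sigma$, the map $w_\sigma$ represents $\pi\circ\Phi_\sigma$, so $X_Ew_\sigma=\partial_\sigma w_\sigma$; by the identity theorem, this holds for all $\sigma\in D_\rho$. Taking $\sigma=i$ gives $dw(L)=i\,dw(X_E)=dw(JX_E)$, and $dw$ is injective on real vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adapted.thm}]
The flow $\Phi_u$ sends $\Psi_z(s+it)$ to $\Psi_z(s+ut+it)$, and dilation by $e^u$ sends it to $\Psi_z(s+ie^ut)$. Thus $X_E=t\,\partial_s\Psi_z$ and $L=t\,\partial_t\Psi_z$ along $\Psi_z$. Lemma~\ref{euler.lem} gives the Cauchy--Riemann equation $J\partial_s\Psi_z=\partial_t\Psi_z$ for $t\ne0$, and by continuity for $t=0$. This is Point 1.

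Point 2 follows from $w(q,-p)=\overline{w(q,p)}$.

For Point 3, Lemma~\ref{euler.lem} and the $J$-invariance of $\omega$ give, for every real vector $Y$,
\[
\Theta(Y)=\omega(Y,L)=\omega(Y,JX_E)=\omega(X_E,JY)=dE(JY).
\]
Since $\bar\partial\kappa=dE+i\,dE\circ J$, this says that $\Theta=\operatorname{Im}\bar\partial\kappa$. Applying $-d$ gives $\omega=i\partial\bar\partial\kappa$.
\end{proof}

\begin{remark}[Larger tubes]
Suppose that $P(i)$ extends real-analytically to a larger tube $T^{R'}M$ and still meets its conjugate only at zero. Then $J$ is a real-analytic tensor on this connected manifold. The vanishing of its Nijenhuis tensor, the $J$-invariance of $\omega$, the antiholomorphy of the involution, and the relation $JX_E=L$ are analytic identities, so they persist on $T^{R'}M$. The symmetric form $\omega(\cdot,J\cdot)$ is nondegenerate there, so it stays positive definite. Thus the K\"ahler property and Theorem~\ref{adapted.thm} hold on the larger tube, with integrability understood as the vanishing of the Nijenhuis tensor.
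\end{remark}

\section{Holomorphic functions}\label{functions.sec}

The last of the main results of \cite{HK11}, Theorem 2.5 there, depends only on adaptedness. We include it with essentially the proof given in that paper.

\begin{theorem}
Let $0<r\le R$, let $h$ be holomorphic on $T^rM$, and let $f$ be its restriction to the zero section. For $z=(x,v)\in T^rM$, the function $\sigma\mapsto f(\pi(\Phi_\sigma(z)))$ continues holomorphically to the strip $|\operatorname{Im}\sigma|\,|v|<r$, and its value at $\sigma=i$ is
\[
h(z)=\sum_{k=0}^\infty\frac{i^k}{k!}\,X_E^k(f\circ\pi)(z).
\]
The series converges absolutely, and its $k$th term is a homogeneous polynomial of degree $k$ in $v$.
\end{theorem}

\begin{proof}
By Theorem~\ref{adapted.thm}, $h\circ\Psi_z$ is holomorphic on the strip. It equals $f(\pi(\Phi_\sigma(z)))$ for real $\sigma$, and it equals $h(z)$ at $\sigma=i$. The strip contains a disk about $0$ of radius greater than $1$, so the Taylor series at $0$ converges absolutely at $i$, with sum $h(z)$. The $k$th derivative at $0$ is
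\[
X_E^k(f\circ\pi)(z)=\frac{d^k}{d\sigma^k}\Big|_{\sigma=0}f(\exp_x(\sigma v)),
\]
which is the $k$th differential of $f\circ\exp_x$ at the origin, evaluated on $(v,\dots,v)$.
\end{proof}

\end{document}
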